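\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\eps}{\varepsilon}
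\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textit{#1.}\enspace}

\begin{document}

\title[The stochastic thin-film equation with nonlinear noise]{The stochastic thin-film equation with nonlinear noise: nonnegative martingale solutions in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gess and Gnann constructed nonnegative martingale solutions to the Stratonovich thin-film equation in one dimension for the mobility $u^2$, for which the noise is linear. We prove existence in every dimension for a class of mobilities that contains the Navier-slip law $\ell_{\mathrm s}u^2+u^3$ and all powers $u^n$ with $1<n<4$. No interface potential is used, and for $n<3$ the initial film may have dry regions. For $n\ge2$ the solutions have third derivatives on their positivity set. For $1<n<2+\frac1d$ we obtain very weak solutions from measure-valued data. The proof combines a weighted energy estimate with a Galerkin scheme that is reflected inside a convex set of strictly positive functions.
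\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $d\in\N$, $L,T\in(0,\infty)$, $\T:=(\R/L\Z)^d$, and $Q:=(0,T)\times\T$. We study the equation
\begin{equation}\label{stfe}
\dd u=-\dv\big(m(u)\nabla\Delta u\big)\,\dd t+\sum_{k\in\N}\dv\big(q(u)\psi_k\big)\circ\dd\beta^k\quad\text{in }Q,\qquad q:=\sqrt m .
\end{equation}
Equations of this type were proposed in \cite{DMS,GMR} for the height $u\ge0$ of a viscous film subject to capillarity and thermal fluctuations. The physical dimension is $d=2$.

Throughout, the mobility $m$ is smooth on $(0,\infty)$, and there are exponents $1<n\le\nu<4$ and a constant $C_m$ such that, for all $s>0$,
\begin{equation}\label{mob}
C_m^{-1}(s^n+s^\nu)\le m(s)\le C_m(s^n+s^\nu),\qquad s^i|m^{(i)}(s)|\le C_m\,m(s)\quad(i=1,2,3).
\end{equation}
We put $m(0)=m'(0)=0$. The main examples are $m(s)=s^n$ and the Navier-slip mobility $m(s)=\ell_{\mathrm s}s^2+s^3$ with $\ell_{\mathrm s}>0$. The $\beta^k$ are independent standard Wiener processes and $\psi_k\in C^\infty(\T;\R^d)$. The spatial regularity of the noise is measured by
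\[
\Sigma_l:=\sum_{k\in\N}[\psi_k]_l^2,\qquad[\psi]_l^2:=\norm{\psi}_{C^l}^2+\norm{\psi}_{C^0}\norm{\psi}_{C^{l+1}},\qquad l\in\{1,2\}.
\]
If the $\psi_k$ are multiples of Fourier modes, then $\Sigma_l<\infty$ means that $\sum_k\psi_k\beta^k$ is a Wiener process in $H^l$. No isotropy is assumed.

\medskip

Gess and Gnann \cite[Theorem~1.2]{GG} solved \eqref{stfe} for $d=1$, $m(s)=s^2$, and nonnegative $u_0\in H^1(\T)$. They view this as a simplification of the Navier-slip model, and in \cite[\S6]{GG} they raise the problem of treating $m(s)=s^n$ with $n\in[1,3]$. We extend their theorem to the Navier-slip model in any dimension. In any dimension we also construct solutions for all $n\in(1,3)$ and all nonnegative $u_0\in H^1(\T)$, and for $n\in[3,4)$ if a negative power of $u_0$ is integrable (Theorems~\ref{th:main} and~\ref{th:measure}).

\subsection{Linear versus nonlinear noise}
The noise in \eqref{stfe} is linear in $u$ when $m(s)=s^2$. For this mobility, the first existence theorem is due to Fischer and Gr\"un \cite{FG}, who treated It\^o noise and a singular interface potential in $d=1$. The potential was removed for Stratonovich noise in \cite{GG}, and Gr\"un and Klein \cite{GK1} obtained solutions with zero contact angle. The two-dimensional counterparts of \cite{FG} and \cite{GG} are due to Metzger and Gr\"un \cite{MG} and to Sauerbrey \cite{S1}, respectively.

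\medskip

For nonlinear noise, the global existence results known to us are one-dimensional (see also the overview in \cite[\S2.7]{GOS}). Dareiotis, Gess, Gnann, and Gr\"un \cite{DGGG} treated $n\in[\frac83,4)$ if $u_0^{2-n}\in L^1$, and Sauerbrey \cite{S2} treated $n\in(2,3)$ if $\log u_0\in L^1$. For data with dry regions, and even for measures, Dareiotis, Gess, Gnann, and Sauerbrey \cite{DGGS} constructed very weak solutions, without control of third derivatives. Together with \cite{S2}, their result covers $n\in(2,3)$. Gr\"un and Klein \cite{GK2} control third derivatives for $n\in(2,3)$ and compactly supported data, but only after adding a sufficiently large porous-medium term to \eqref{stfe}. Agresti and Sauerbrey \cite{AS} allow general mobilities and prove well-posedness of strictly positive solutions, locally in time for all $d$ and globally for $d=1$ with a repulsive potential. In a different direction, Gess, Otto, and Sauerbrey \cite{GOS} use Dirichlet forms to treat white noise in $d=1$, for almost every datum with respect to the Gibbs measure.

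\medskip

To our knowledge, the following conclusions of this paper are therefore new:
\begin{enumerate}[label=(\roman*)]
\item global existence with nonlinear noise in dimensions $d\ge2$, including the Navier-slip mobility and the no-slip mobility $u^3$;
\item global existence without a potential for $1<n<2$, also in $d=1$;
\item existence, from data with dry regions, of solutions to the unmodified equation \eqref{stfe} with third derivatives, for the Navier-slip mobility and for $2<n<3$, also in $d=1$.
\end{enumerate}
For $3\le n<4$ our condition on $u_0$ is moreover weaker than that of \cite{DGGG}. Several of the works above allow random initial data, whereas ours are deterministic.

\subsection{Weak formulation and main results}\label{sec:main}
We say that a function $u\ge0$ on $Q$ \emph{has third derivatives on $\{u>0\}$} if $h(u)\in L^1(0,T;W^{3,1}(\T))$ for all $h\in C_c^\infty((0,\infty))$, where $h(0):=0$. If $h$ is the identity on a compact interval $I\subset(0,\infty)$, we then set $\nabla\Delta u:=\nabla\Delta h(u)$ on $\{u\in I\}$. Weak derivatives are local, so this defines $\nabla\Delta u$ almost everywhere on $\{u>0\}$. For continuous $u$ it is the distributional derivative on this open set.

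Let $\Theta(s):=\int_0^sq'(\sigma)^2\,\dd\sigma$, which is finite because $n>1$. For $\varphi\in C^\infty(\T)$ the thin-film term and the It\^o--Stratonovich corrections are
\begin{align*}
\cT(u,\varphi)&:=\int_{\{u>0\}}m(u)\nabla\Delta u\cdot\nabla\varphi\,\dd x,\\
\cC_k(u,\varphi)&:=\int_\T\Big(\tfrac12\Theta(u)\dv\big((\psi_k\cdot\nabla\varphi)\psi_k\big)-\tfrac14m'(u)(\dv\psi_k)\,\psi_k\cdot\nabla\varphi\Big)\dd x.
\end{align*}
For smooth $u>0$, integration by parts shows that $\cC_k(u,\varphi)=\frac12\big(\dv(q'(u)\psi_k\dv(q(u)\psi_k)),\varphi\big)$ and that $\cT(u,\varphi)$ equals the expression
\begin{equation}\label{vw}
\int_{\{u>0\}}\Big(\tfrac12m''(u)|\nabla u|^2\nabla u\cdot\nabla\varphi+m'(u)\big(\tfrac12|\nabla u|^2\Delta\varphi+\nabla u\cdot\nabla^2\varphi\,\nabla u\big)+m(u)\nabla u\cdot\nabla\Delta\varphi\Big)\dd x
\end{equation}
introduced by Dal Passo, Garcke, and Gr\"un \cite{DGG}. The two notions below are the $d$-dimensional versions of those in \cite{GG,DGGG} and \cite{DGGS}.

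\begin{definition}\label{def:sol}
A \emph{martingale solution} to \eqref{stfe} with datum $u_0$ consists of a filtered probability space satisfying the usual conditions, independent standard Wiener processes $\beta^k$ for this filtration, and an adapted, weak-$*$ continuous process $u$ on $[0,T]$ with values in the finite nonnegative measures on $\T$, such that:
\begin{enumerate}[label=(\alph*)]
\item almost surely, $u\in L^2(0,T;H^1(\T))\cap L^\nu(Q)$;
\item almost surely, $u$ has third derivatives on $\{u>0\}$ and $m(u)\nabla\Delta u\in L^1(\{u>0\})$;
\item for every $\varphi\in C^\infty(\T)$, almost surely, for all $t\in[0,T]$,
\begin{equation}\label{weak}
(u(t),\varphi)=(u_0,\varphi)+\int_0^t\Big(\cT(u,\varphi)+\sum_k\cC_k(u,\varphi)\Big)\dd t'-\sum_k\int_0^t\big(q(u)\psi_k,\nabla\varphi\big)\,\dd\beta^k.
\end{equation}
\end{enumerate}
For a \emph{very weak martingale solution}, $\cT(u,\varphi)$ is defined by \eqref{vw}, and (b) is replaced by $m^{(i)}(u)|\nabla u|^{i+1}\in L^1(\{u>0\})$ for $i=0,1,2$, almost surely.
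\end{definition}

We distinguish four cases. Each comes with a weight exponent $p$ and an entropy exponent $\kappa$.
\begin{enumerate}[label=(\Alph*)]
\item $n=2$, and $q',q'',q'''$ are bounded on $(0,1]$. This covers $s^2$ and $\ell_{\mathrm s}s^2+s^3$. We set $p:=0$ and $\kappa:=\frac12$.
\item $2\le n<3$. We take any $p\in(0,p_0]$, with $p_0=p_0(d,m)\in(0,\frac{3-n}2]$ from Lemma~\ref{lem:det}, and set $\kappa:=n+p-2$.
\item Either $2<n<3$ and $\log u_0\in L^1(\T)$, and we set $\kappa:=n-2$. Or $3\le n<4$ and $u_0^{-\alpha}\in L^1(\T)$ for some $\alpha>2n-6$; we may then assume $\alpha<n-2$ and set $\kappa:=n-2-\alpha$. In both situations $p:=0$.
\item $1<n=\nu<2+\frac1d$. We set $p:=0$ and take $\max\{0,n-1-\frac1d\}<\kappa<\min\{1,n-1\}$.
\end{enumerate}
Fix a smooth nondecreasing $\chi_0$ on $(0,\infty)$ with $\chi_0(s)=s$ for $s\le\frac12$ and $\chi_0(s)=1$ for $s\ge1$, and put
\[
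a:=\chi_0^p,\qquad\Phi(s):=\int_0^s\sqrt{a(\sigma)}\,\dd\sigma .
\]
Thus $a(s)$ is comparable to $\min\{s,1\}^p$. Outside case (B) we have $a=1$ and $\Phi(s)=s$.

\begin{theorem}[martingale solutions]\label{th:main}
Let $d\in\N$ and $\Sigma_2<\infty$, let $u_0\in H^1(\T)$ be nonnegative, and assume \eqref{mob} and one of \textup{(A)}, \textup{(B)}, \textup{(C)}. Then \eqref{stfe} has a martingale solution $u\ge0$ with datum $u_0$. Almost surely, $u\in C([0,T];L^2(\T))$ and $\Phi(u)$ is weakly continuous in $H^1(\T)$. For every $b\in[1,\infty)$,
\begin{align}
\EE\Big(\sup_{t\in[0,T]}\norm{\Phi(u(t))}_{H^1}^2+\iint_{\{u>0\}}a(u)m(u)|\nabla\Delta u|^2\,\dd x\,\dd t\Big)^b&<\infty,\label{est:energy}\\
\EE\Big(\int_0^T\norm{u^{\frac{\kappa+2}4}}_{W^{1,4}}^4+\norm{u^{\frac{\kappa+2}2}}_{H^2}^2\,\dd t\Big)^b&<\infty.\label{est:entropy}
\end{align}
In case \textup{(A)} with $m(s)=s^2$ one has in addition
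\begin{equation}\label{est:hom}
\EE\sup_{t\in[0,T]}\norm{u(t)}_{H^1}^{2b}\le C\norm{u_0}_{H^1}^{2b},\qquad C=C(b,d,L,T,\Sigma_2).
\end{equation}
\end{theorem}

\begin{theorem}[subquadratic mobilities and measure data]\label{th:measure}
Let $d\in\N$ and $\Sigma_1<\infty$, let $u_0$ be a finite nonnegative measure on $\T$, and assume \eqref{mob} and \textup{(D)}. Then \eqref{stfe} has a very weak martingale solution $u\ge0$ with datum $u_0$ that satisfies \eqref{est:entropy} for every $b\in[1,\infty)$.
\end{theorem}

Both theorems are proved in \S\ref{sec:recover}. Mass is conserved, as the choice $\varphi=1$ in \eqref{weak} shows.

\begin{remark}
Theorem~\ref{th:main} contains \cite[Theorem~1.2]{GG}. The noise there has $\Sigma_2<\infty$, and \eqref{est:hom} is the estimate stated there. For $d=1$ our solution is continuous on $\overline Q$, so \eqref{est:energy} gives $\partial_x^3u\in L^2(\{u>c\})$ for all $c>0$ and $u^2\partial_x^3u\in L^2(\{u>0\})$.
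\end{remark}

\subsection{Approximation of the dynamics}
Nonlinear noise produces surface energy at a rate comparable to $\int q''(u)^2|\nabla u|^4$. Following \cite{DGGG,S2,AS}, we compare this rate with the dissipation of an $\alpha$-entropy \cite{BBD,BP}. The direct comparison fails for small $u$ if there are dry regions and $2<n<3$. We repair it with the weight $a$, and a Bernis-type inequality shows that $\int a(u)|\nabla u|^2$ is still dissipated. Laugesen \cite{L} found dissipated energies of this form, with negative powers of $u$, for the deterministic equation in $d=1$. For large $u$, the embedding $H^1\subset L^\infty$ used in one dimension is not available. We replace it by an interpolation between the entropy and energy dissipations.

These computations require smooth and strictly positive functions. We produce such approximations by applying a Fourier--Galerkin projection to the equation for $v=\Phi(u)$ and reflecting the resulting diffusion at the boundary of a convex set $\{V\le R\}$, on which $v$ is bounded above and away from zero. The functional $V$ is chosen so that the reflection lowers both energy and entropy. Moreover, as $R\to\infty$, this dissipation dominates the contribution of the reflection to the weak formulation, which therefore vanishes. The mobility is never modified, and only one limit is taken.

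\subsection{Outline}
In \S\ref{sec:det} and \S\ref{sec:stoch} we estimate the action of the thin-film operator and of the noise on smooth positive functions. The approximate solutions are defined and estimated in \S\ref{sec:approx}, and we pass to the limit in \S\ref{sec:conv}. The cases left open are listed in \S\ref{sec:concl}. Appendix~\ref{app:scheme} contains three deterministic lemmas on the scheme, and Appendix~\ref{app:bernis} the Bernis-type inequality.

\subsection{Notation and conventions}
\subsubsection*{Functions and constants}
We write $\int$ for $\int_\T\dd x$, $\norm{\cdot}_r$ for the norm of $L^r(\T)$, and $(\cdot,\cdot)$ for the $L^2$ pairing. The set of smooth, strictly positive functions on $\T$ is $\cP$, and $DF(u)[w]$ is a directional derivative. The relation $X\lesssim Y$ means $X\le CY$. Unless stated otherwise, $C$ may depend on the fixed data and exponents, but not on the function being estimated or on approximation parameters.

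\subsubsection*{Functionals}
Let $G(s):=\int_1^s\int_1^{s'}\sigma^\kappa m(\sigma)^{-1}\,\dd\sigma\,\dd s'\ge0$. In all four cases $0<\kappa<\min\{1,n-1\}$, and hence
\begin{equation}\label{Gprop}
G'(0+)=-\infty,\qquad0<G'(\infty)<\infty,\qquad s\lesssim1+G(s).
\end{equation}
Mass, entropy, energy, and the two dissipations are
\begin{gather*}
\mu(u):=\int u,\qquad S(u):=\int G(u),\qquad E(u):=\frac12\int a(u)|\nabla u|^2=\frac12\norm{\nabla\Phi(u)}_2^2,\\
D_S(u):=\int\big(u^\kappa|\nabla^2u|^2+u^{\kappa-2}|\nabla u|^4\big),\qquad D_E(u):=\int a(u)m(u)|\nabla\Delta u|^2 .
\end{gather*}
In cases (A), (B), (D) we have $\kappa>n-2$, so that $G(s)\lesssim1+s$. In case (C), $G(s)$ is comparable to $-\log s$ or to $s^{-\alpha}$ near $0$, so that $S(u_0)<\infty$. The energy production will be bounded by
\[
\Pi(u):=1+D_S(u)+\int_{\{u\ge1\}}\big(u^\nu+u^{\nu-4}|\nabla u|^4\big).
\]

\section{Deterministic dynamics}\label{sec:det}
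In this section $u\in\cP$ and $A(u):=-\dv(m(u)\nabla\Delta u)$.

\begin{lemma}[dissipation]\label{lem:det}
One can choose $p_0=p_0(d,m)\in(0,\frac{3-n}2]$ in case \textup{(B)} such that, in all four cases and with some $c>0$,
\[
DS(u)[A(u)]\le-cD_S(u),\qquad DE(u)[A(u)]\le-\tfrac12D_E(u).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
We have $DS(u)[A(u)]=\int u^\kappa\nabla u\cdot\nabla\Delta u$, so the first bound is Lemma~\ref{lem:bernis} with $\tau=2$ and $f(s)=s^\kappa$. Since $DE(u)[w]=-\int(a\Delta u+\frac12a'|\nabla u|^2)w$,
\[
DE(u)[A(u)]=-D_E-\int m\,\nabla\Delta u\cdot\big(a'\Delta u\,\nabla u+a'\nabla^2u\,\nabla u+\tfrac12a''|\nabla u|^2\nabla u\big).
\]
The last integral vanishes if $p=0$, so assume (B). Then $\kappa\le\frac{n-1}2<1$, and all constants below are independent of $p\in(0,\frac{3-n}2]$.

The function $f(s):=(s/(1+s))^\kappa$ is concave and satisfies $sf'\le\kappa f$. Since $\kappa+2=n+p$ and $\nu\ge2$, we have $s^2f\lesssim am$ on $(0,\infty)$ and $am\lesssim s^2f$ on $(0,1]$. Lemma~\ref{lem:bernis} with $\tau=4$ gives
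\[
I:=\int f(u)\big(|\nabla u|^2|\nabla^2u|^2+u^{-2}|\nabla u|^6\big)\lesssim\int f(u)|\nabla u|^3|\nabla\Delta u|\lesssim I^{1/2}D_E^{1/2},
\]
and so $I\lesssim D_E$. Now $s|a'|+s^2|a''|\lesssim p\,a\,\mathbf 1_{\{s\le1\}}$. By the Cauchy--Schwarz inequality, the integral in question is at most $Cp\,D_E^{1/2}I^{1/2}\le C'p\,D_E$ in absolute value. It remains to require $C'p_0\le\frac12$.
\end{proof}

The next lemma handles large film heights. Its second part is the interpolation with the mass used in \cite{DG,DGGS}.

\begin{lemma}[interpolation]\label{lem:interp}
There is $\bar\nu>\nu$ with $\bar\nu\ge\kappa+2$ such that, in cases \textup{(A)--(C)},
\begin{equation}\label{interpA}
\Pi(u)+\int u^{\bar\nu}\lesssim(D_ED_S)^{1/2}+D_S+(1+\mu)^4 .
\end{equation}
In case \textup{(D)} we take $\bar\nu:=\kappa+2+\frac4d$, and
\begin{equation}\label{interpD}
\int u^{\bar\nu}\lesssim\mu^{4/d}\big(D_S+\mu^{\kappa+2}\big).
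\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
Let $w:=u^{(\kappa+2)/4}$ and $s:=\frac4{\kappa+2}>1$, so that $\norm w_s^s=\mu$. Poincar\'e's inequality gives $\int u^{\kappa+2}\lesssim\norm w_{W^{1,4}}^4\lesssim D_S+\mu^{\kappa+2}$. Then \eqref{interpD} is the Gagliardo--Nirenberg inequality $\int w^{4+4s/d}\lesssim\norm w_{W^{1,4}}^4\norm w_s^{4s/d}$. If $\nu<\kappa+2$, we also obtain \eqref{interpA} with $\bar\nu:=\kappa+2$.

It remains to treat (A)--(C) with $\nu\ge\kappa+2$. Then $n+p\le\nu$, so that
\[
\gamma_-:=\tfrac12(n+p+\kappa-2)\le\gamma_+:=\tfrac12(\nu+\kappa-2).
\]
We have $\gamma_-\in(0,1)$; in case (C) this holds because $\kappa<4-n$. Since $\nu<4$, we also have $\nu-3<\min\{\gamma_+,1\}$. Hence there is $\gamma\in[\gamma_-,\gamma_+]$ with $\nu-3<\gamma<1$. The condition $\gamma\in[\gamma_-,\gamma_+]$ ensures that $u^{2\gamma}\lesssim a(u)m(u)u^{\kappa-2}$. Lemma~\ref{lem:bernis} with $\tau=3$ and $f(u)=u^\gamma$ therefore yields
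\[
I:=\int u^{\gamma-2}|\nabla u|^5\lesssim\int u^\gamma|\nabla u|^2|\nabla\Delta u|\lesssim(D_ED_S)^{1/2}.
\]
Put $\bar\nu:=\gamma+3\in(\nu,4)$. Poincar\'e's inequality for $u^{\bar\nu/5}$ in $W^{1,5}$ gives $\int u^{\bar\nu}\lesssim I+\mu^{\bar\nu}$. Finally, on $\{u\ge1\}$,
\[
u^\nu+u^{\nu-4}|\nabla u|^4\le u^{\bar\nu}\big(2+u^{-5}|\nabla u|^5\big)=2u^{\bar\nu}+u^{\gamma-2}|\nabla u|^5.\qedhere
\]
\end{proof}

To treat all cases at once, we set
\begin{align*}
\cD(u)&:=D_S+D_E+\textstyle\int u^{\bar\nu},&J(u)&:=m(u)|\nabla\Delta u|&&\text{in (A)--(C)},\\
\cD(u)&:=D_S+\textstyle\int u^{\bar\nu},&J(u)&:=\textstyle\sum_{i=0}^2u^{n-i}|\nabla u|^{i+1}&&\text{in (D)}.
\end{align*}
Then $|\cT(u,\varphi)|\lesssim\norm\varphi_{C^3}\int J(u)$, where we use \eqref{vw} in case (D).

\begin{corollary}[higher integrability]\label{cor:int}
For some $\eps>0$,
\[
\norm u_{H^1}^2+\int\big(m(u)^{1+\eps}+J(u)^{1+\eps}\big)\lesssim1+\cD(u).
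\]
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:int}]
The first two terms are bounded by means of $|\nabla u|^2\le u^{\kappa-2}|\nabla u|^4+u^{2-\kappa}$ and $\bar\nu>\max\{\nu,2\}$. In (A)--(C), Young's inequality gives $J^{1+\eps}\le am|\nabla\Delta u|^2+(m/a)^{\frac{1+\eps}{1-\eps}}$, and $m/a\lesssim1+u^\nu$. In (D) we write
\begin{equation}\label{split}
u^{n-i}|\nabla u|^{i+1}=u^{e_i}\big(u^{\kappa-2}|\nabla u|^4\big)^{\frac{i+1}4},\qquad e_i:=n+1-\tfrac{i+1}4(\kappa+2).
\end{equation}
Here $e_i>0$ because $\kappa<n-1$. The inequality $\frac{e_i}{\bar\nu}+\frac{i+1}4<1$ is equivalent to $\kappa>n-1-\frac{3-i}d$, which holds for $i\le2$. We conclude again by Young's inequality.
\end{proof}

\section{Stochastic dynamics}\label{sec:stoch}
For $u\in\cP$ let $Z_k(u):=\dv(q(u)\psi_k)$ and $Y_k(u):=DZ_k(u)[Z_k(u)]=\dv(q'(u)\psi_kZ_k(u))$. For a functional $F$ on $\cP$ put $\X_kF(u):=DF(u)[Z_k(u)]$, so that $\X_k^2F=D^2F[Z_k,Z_k]+DF[Y_k]$. The formal generator of \eqref{stfe} with the first $j$ noise terms is
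\[
\cL_jF:=DF[A]+\frac12\sum_{k\le j}\X_k^2F .
\]
For $d=1$, the cancellations behind the next two lemmas were observed in \cite{GG,DGGG,DGGS}.

\begin{lemma}[entropy production]\label{lem:noiseS}
We have $|\X_kS|\lesssim[\psi_k]_1(1+S)$ and $|\X_k^2S|\lesssim[\psi_k]_1^2(1+S)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:noiseS}]
Let $\Lambda(s):=\int_1^s\sigma^\kappa/q\,\dd\sigma$ and $\Xi(s):=\int_0^s\sigma^\kappa q'/q\,\dd\sigma$. Integration by parts gives
\[
\X_kS=\int\Lambda(u)\dv\psi_k,\qquad\X_k^2S=\int\Big(u^\kappa(\dv\psi_k)^2-\Xi(u)\dv(\psi_k\dv\psi_k)\Big).
\]
By \eqref{mob} and \eqref{Gprop}, $|\Xi(s)|\lesssim s^\kappa\lesssim1+G(s)$. It remains to show $|\Lambda|\lesssim1+G$. For $s\ge1$ we have $|\Lambda(s)|\lesssim s$, because $\kappa<\frac n2$. For $s\le1$ and $n\le2$, $\Lambda$ is bounded. For $s\le1$ and $n>2$ we use $q(\sigma)\lesssim\sigma$ to get $|\Lambda(s)|\lesssim\int_s^1\sigma G''(\sigma)\,\dd\sigma\lesssim1+G(s)$, where the last step holds since $G''(\sigma)$ is comparable to $\sigma^{\kappa-n}$.
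\end{proof}

\begin{lemma}[energy production]\label{lem:noiseE}
Let $\omega(s,\xi):=a(s)m(s)(1+|\xi|/s)^4$. Then
\begin{equation}\label{noiseE}
|\X_kE|^2\lesssim[\psi_k]_2^2\,E\int\omega(u,\nabla u),\qquad|\X_k^2E|\lesssim[\psi_k]_2^2\int\omega(u,\nabla u).
\end{equation}
In cases \textup{(A)--(C)}, \eqref{noiseE} also holds with $\Pi(u)$ in place of $\int\omega(u,\nabla u)$. If $m(s)=s^2$ and $p=0$, it holds with $\norm u_{H^1}^2$ in that place.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:noiseE}]
We drop the index $k$. The point is that $\X$ maps first-order functionals to first-order functionals. Write $Z(u)=z(x,u,\nabla u)$ with $z(x,s,\xi):=q'(s)\psi\cdot\xi+q(s)\dv\psi$, and let $F(u)=\int e(x,u,\nabla u)$ with $e$ smooth. Since $\nabla Z=q'\nabla^2u\,\psi+\nabla_xz+\partial_sz\,\nabla u$,
\[
\partial_se\,Z+\nabla_\xi e\cdot\nabla Z=q'\psi\cdot\big(\nabla[e(x,u,\nabla u)]-\nabla_xe\big)+q\,(\dv\psi)\,\partial_se+\nabla_\xi e\cdot(\nabla_xz+\partial_sz\,\nabla u).
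\]
We integrate the total gradient by parts and use $\dv(q'(u)\psi)=\partial_sz$. This gives $\X F=\int(\X e)(x,u,\nabla u)$, where
\begin{equation}\label{Xe}
\X e:=(\xi\cdot\nabla_\xi e-e)\,\partial_sz+\nabla_xz\cdot\nabla_\xi e-q'\psi\cdot\nabla_xe+q\,(\dv\psi)\,\partial_se .
\end{equation}
For $e=\frac12a(s)|\xi|^2$ we find
\begin{equation}\label{Xe0}
\X e=\tfrac12aq''|\xi|^2\psi\cdot\xi+\tfrac12(aq)'(\dv\psi)|\xi|^2+aq'\,\xi\cdot(\nabla\psi)\xi+aq\,\xi\cdot\nabla\dv\psi .
\end{equation}
Put $\lambda:=1+|\xi|/s$. We have $s^i|q^{(i)}|\lesssim q$ for $i\le3$ and $s^i|a^{(i)}|\lesssim a$ for $i\le2$. Hence $|\X e|\lesssim\norm\psi_{C^2}aq|\xi|\lambda^2$, and
\begin{gather*}
s|\partial_sz|+|\nabla_xz|\lesssim\norm\psi_{C^2}\,q\lambda,\qquad|\nabla_\xi\X e|\lesssim\norm\psi_{C^2}\,aq\lambda^2,\\
|\partial_s\X e|\lesssim\norm\psi_{C^2}\,aq\lambda^3,\qquad|\nabla_x\X e|\lesssim\norm\psi_{C^3}\,aqs\lambda^3 .
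\end{gather*}
Apply \eqref{Xe} to $\X e$, noting that $\nabla_x\X e$ is multiplied only by $q'\psi$. The result is
\begin{equation}\label{ptw}
|\X e|\lesssim[\psi]_2\sqrt a\,|\xi|\sqrt\omega,\qquad|\X^2e|\lesssim[\psi]_2^2\,\omega,
\end{equation}
and \eqref{noiseE} follows by integration.

In (B) and (C) we have $am\lesssim s^{\kappa+2}$ for $s\le1$, and therefore $\int\omega(u,\nabla u)\lesssim\Pi(u)$. In (A), for $s\le1$, the functions $\X e$ and $\X^2e$ are polynomials in $\xi$ of degrees at most three and four with bounded coefficients. So \eqref{ptw} holds for $s\le1$ with $\omega$ replaced by $(1+|\xi|)^4\lesssim1+s^{\kappa-2}|\xi|^4$, which again leads to $\Pi$. Finally, if $q(s)=s$ and $a=1$, then $\X e$ and $\X^2e$ are quadratic forms in $(s,\xi)$, and \eqref{ptw} holds with $\omega$ replaced by $s^2+|\xi|^2$.
\end{proof}

\section{Uniform bounds and regularity in time of approximate solutions}\label{sec:approx}

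\subsection{The reflected scheme}\label{sec:scheme}
Let $U:=\Phi^{-1}$ and $y_1:=\Phi(1)\le1$. The function $U$ is concave, with $U'\ge1$ and with $U'=1$ on $[y_1,\infty)$. For $\hat G:=G\circ U$ we have $\hat G'(y_1)=0$ and
\begin{equation}\label{Ghat}
\hat G''=G''(U)\,(U')^2+|G'(U)|\,|U''|>0,
\end{equation}
because $G'(U)\le0$ wherever $U''\ne0$. Fix an even integer $r>2d$. In case (D) we also require $n-\kappa<1+\frac1d-\frac1r$, which holds for large $r$. Define
\[
\Psi(y):=\frac{(y/y_1)^{-r}-1}r+\frac y{y_1}-1,\qquad V(v):=\int\Big(\frac1r|\nabla v|^r+\Psi(v)\Big)\quad(v\in\cP).
\]
Then $\Psi''>0$ and $\Psi(y_1)=\Psi'(y_1)=0$. The functional $V$ is convex, with $L^2$-gradient $V'(v)=-\dv(|\nabla v|^{r-2}\nabla v)+\Psi'(v)$. Motion in the direction $-V'(v)$ lowers entropy and energy at the rates
\begin{align}
B_S(v)&:=\big(\hat G'(v),V'(v)\big)=\int\big(\hat G''(v)|\nabla v|^r+\hat G'(v)\Psi'(v)\big),\label{BS}\\
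B_E(v)&:=\big(-\Delta v,V'(v)\big)\gtrsim\int\big(|\nabla v|^{r-2}|\nabla^2v|^2+v^{-2}|\nabla v|^{r+2}\big).\label{BE}
\end{align}
Both terms in \eqref{BS} are nonnegative. The bound \eqref{BE} follows from $\Psi''>0$ and Lemma~\ref{lem:bernis} with $\tau=r$ and $f=1$.

With $u=U(v)$, the It\^o coefficients of the equation for $v$ with $j$ noise terms are
\[
\hat A_j(v):=\Phi'(u)\Big(A(u)+\frac12\sum_{k\le j}Y_k(u)\Big)+\frac12\Phi''(u)\sum_{k\le j}Z_k(u)^2,\qquad\hat Z_k(v):=\Phi'(u)Z_k(u).
\]
For $\hat F(v):=F(U(v))$, the chain rule and the identity $U'\Phi''+U''(\Phi')^2=0$ give
\begin{equation}\label{chain}
D\hat F[\hat Z_k]=\X_kF,\qquad D\hat F[\hat A_j]+\frac12\sum_{k\le j}D^2\hat F[\hat Z_k,\hat Z_k]=\cL_jF .
\end{equation}

Let $X_N$ be the space of real trigonometric polynomials of degree at most $N$ in each variable, and let $P_N$ be the $L^2$-projection onto it. For $R>0$ put $\cK_{R,N}:=\{v\in X_N\cap\cP:V(v)\le R\}$. This convex set is compact by Lemma~\ref{lem:constraint}, and the constant $y_1$ is an interior point. Its boundary in $X_N$ is $\{V=R\}$. There $P_NV'\ne0$ by convexity, so the boundary is smooth and $-P_NV'$ is an inward normal. We consider
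\begin{equation}\label{scheme}
\dd v=P_N\hat A_j(v)\,\dd t+\sum_{k\le j}P_N\hat Z_k(v)\,\dd\beta^k-P_NV'(v)\,\dd\ell,\qquad v(t)\in\cK_{R,N},
\end{equation}
where $\ell$ is adapted, continuous, nondecreasing, starts at $0$, and increases only when $V(v)=R$. By Tanaka's theorem \cite[Theorem~4.1]{T}, a finite-dimensional SDE with Lipschitz coefficients and normal reflection in a bounded convex domain has a unique global strong solution from every starting point. This applies to \eqref{scheme}, whose coefficients are smooth near $\cK_{R,N}$.

For each $j\in\N$ we choose the parameters in the following order.
\begin{enumerate}[label=(\arabic*)]
\item Let $v_j^0$ be the sum of $\frac1j$ and the $j$-th Fej\'er mean of $\Phi(u_0)$ (of $u_0$ in case (D)), and let $u_j^0:=U(v_j^0)$. Then $u_j^0\to u_0$ weak-$*$ as measures and $\sup_jS(u_j^0)<\infty$. In (D) the latter follows from $G(s)\lesssim1+s$. In (A)--(C) it follows from Jensen's inequality, since $\hat G$ is convex and $\hat G'$ is bounded above. In (A)--(C) we also have $E(u_j^0)\le\frac12\norm{\nabla u_0}_2^2$.
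\item Put $R_j:=j+V(v_j^0)$.
\item Choose $\theta_j\in(0,1]$ such that, for all $v\in\cP$ and $u=U(v)$,
\begin{equation}\label{theta}
\theta_j\Big(E+\sum_{k\le j}\big(|\X_kE|+|\X_k^2E|\big)\Big)(u)\le1\ \text{ if }V(v)\le R_j,\qquad\theta_j\le B_S(v)\ \text{ if }V(v)=R_j .
\end{equation}
This is possible by Lemma~\ref{lem:constraint} and \eqref{noiseE}, because $r\ge4$.
\item Choose $N_j$ so large that $v_j^0\in X_{N_j}$ and that Lemma~\ref{lem:proj} applies with $R=R_j$ and $\eta=\theta_j/(4j)$, for both $\Gamma=\hat G$ and $\Gamma=U$.
\end{enumerate}
Let $(v_j,\ell_j)$ solve \eqref{scheme} in $\cK_j:=\cK_{R_j,N_j}$ with $v_j(0)=v_j^0$, and set $u_j:=U(v_j)$.

Let $F(u)=\int g(u)\varphi$, where $g$ is $G$ or the identity, $\varphi$ is smooth, and $\norm\varphi_{C^2}\le1$. Put $\Gamma:=g\circ U$. The finite-dimensional It\^o formula and \eqref{chain} give
\begin{equation}\label{ito}
\dd F(u_j)=(\cL_jF+\eps^{\rm dr})\,\dd t+\sum_{k\le j}(\X_kF+\eps_k)\,\dd\beta^k-\Big(\big(\Gamma'(v_j)\varphi,V'(v_j)\big)+\eps^{\rm bd}\Big)\dd\ell_j ,
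\end{equation}
with the projection errors defined in Lemma~\ref{lem:proj}. By that lemma and \eqref{theta},
\begin{equation}\label{errors}
|\eps^{\rm dr}|\le\frac{1+\theta_jD_E}{4j},\qquad\sum_{k\le j}\eps_k^2\le\frac1{j^2},\qquad|\eps^{\rm bd}|\le\frac{B_S+\theta_jB_E}{4j}\quad\dd\ell_j\text{-a.e.}
\end{equation}
For the energy there is no error term. Indeed, $\Delta v_j\in X_{N_j}$ and $\norm{\nabla P_{N_j}\hat Z_k}_2\le\norm{\nabla\hat Z_k}_2$, so that
\begin{equation}\label{itoE}
\dd E(u_j)\le\cL_jE\,\dd t+\sum_{k\le j}\X_kE\,\dd\beta^k-B_E\,\dd\ell_j .
\end{equation}

\subsection{Estimates}
For a path $u$ in $\cP$ we set
\begin{align*}
\cY(u)&:=\sup_{[0,T]}(S+E)+\int_0^T\cD\,\dd t,&B&:=B_S+B_E&&\text{in (A)--(C)},\\
\cY(u)&:=\sup_{[0,T]}S+\int_0^T\cD\,\dd t,&B&:=B_S&&\text{in (D)}.
\end{align*}

\begin{proposition}[uniform bounds]\label{prop:bounds}
For every $b\in[1,\infty)$,
\[
\sup_{j\in\N}\EE\Big(\cY(u_j)+\theta_j\int_0^TD_E(u_j)\,\dd t+\int_0^T(B+\theta_jB_E)(v_j)\,\dd\ell_j\Big)^b<\infty .
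\]
If $m(s)=s^2$ in case \textup{(A)}, then, with $C=C(b,d,L,T,\Sigma_2)$ and for $b\ge2$,
\begin{equation}\label{homj}
\EE\sup_{[0,T]}\norm{u_j}_{H^1}^{2b}\le C\Big(\norm{\nabla u_0}_2^{2b}+\EE\sup_{[0,T]}\mu(u_j)^{2b}\Big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
We may assume $b\ge2$.

\proofstep{Entropy}
Let $H:=1+S(u_j)+\theta_jE(u_j)$. Add \eqref{ito} for $F=S$ to $\theta_j$ times \eqref{itoE}. Lemmas~\ref{lem:det} and~\ref{lem:noiseS}, \eqref{theta}, and \eqref{errors} give
\[
\dd H+\big(cD_S+\tfrac14\theta_jD_E\big)\dd t+\tfrac34(B_S+\theta_jB_E)\,\dd\ell_j\le CH\,\dd t+\dd\mathcal N,
\]
where $\mathcal N$ is a continuous martingale with $\dd\langle\mathcal N\rangle\le CH^2\dd t$. The noise enters $C$ only through $\Sigma_1$. By the Burkholder--Davis--Gundy (BDG) inequality,
\[
\EE\Big(\sup_{[0,t]}H+\int_0^t(D_S+\theta_jD_E)\,\dd t'+\int_0^t(B_S+\theta_jB_E)\,\dd\ell_j\Big)^b\lesssim H(0)^b+\int_0^t\EE H^b\,\dd t'.
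\]
For fixed $j$ the process $H$ is bounded, and $H(0)$ is bounded uniformly in $j$. Gr\"onwall's lemma thus bounds the left-hand side uniformly in $j$. By \eqref{Gprop}, all moments of $\sup_{[0,T]}\mu(u_j)$ are bounded as well. In case (D), \eqref{interpD} now completes the proof.

\proofstep{Energy}
In cases (A)--(C), let $\mathcal E:=\sup_{[0,T]}E(u_j)+\int_0^TD_E\,\dd t+\int_0^TB_E\,\dd\ell_j$. Its moments are finite by the first step, since $\theta_j>0$. From \eqref{itoE}, Lemmas~\ref{lem:det} and~\ref{lem:noiseE}, and the BDG inequality,
\[
\EE\,\mathcal E^b\lesssim\norm{\nabla u_0}_2^{2b}+\EE\Big(\int_0^T\Pi\,\dd t\Big)^b+\EE\Big(\mathcal E\int_0^T\Pi\,\dd t\Big)^{b/2}.
\]
The last term can be removed by Young's inequality. For every $\delta>0$, \eqref{interpA} gives
\[
\int_0^T\Pi\,\dd t\le\delta\mathcal E+C_\delta\int_0^T\big(D_S+(1+\mu)^4\big)\dd t.
\]
Taking $\delta$ small and using the first step, we obtain $\sup_j\EE\,\mathcal E^b<\infty$. The bound on $\iint_Qu_j^{\bar\nu}$ follows from \eqref{interpA}.

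If $m(s)=s^2$, Lemma~\ref{lem:noiseE} allows us to replace $\Pi$ by $\norm{u_j}_{H^1}^2\lesssim E+\mu^2$. The BDG inequality on $[0,t]$ and Gr\"onwall's lemma then give \eqref{homj}.
\end{proof}

For $\varphi\in C^\infty(\T)$ let $\sigma_k^\varphi(u):=-(q(u)\psi_k,\nabla\varphi)$ and
\[
I_j^\varphi(t):=\int_0^t\Big(\cT(u_j,\varphi)+\sum_{k\le j}\cC_k(u_j,\varphi)\Big)\dd t',\qquad M_j^\varphi(t):=\sum_{k\le j}\int_0^t\sigma_k^\varphi(u_j)\,\dd\beta^k .
\]

\begin{proposition}[consistency and regularity in time]\label{prop:time}
For every $\varphi\in C^\infty(\T)$,
\begin{equation}\label{consistent}
\sup_{t\in[0,T]}\big|(u_j(t),\varphi)-(u_0,\varphi)-I_j^\varphi(t)-M_j^\varphi(t)\big|\to0\quad\text{in probability}.
\end{equation}
There is $\eps'>0$ such that $I_j^\varphi$ and $M_j^\varphi$ have moments of all orders in $C^{\eps'}([0,T])$, uniformly in $j$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
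We may assume $\norm\varphi_{C^2}\le1$. Apply \eqref{ito} to $F(u)=(u,\varphi)$. The terms $\cL_jF$ and $\X_kF$ produce $I_j^\varphi$ and $M_j^\varphi$. By \eqref{errors}, Doob's inequality, and Proposition~\ref{prop:bounds}, the three integrated errors are $O(1/j)$ in $L^1(\Omega;C([0,T]))$. The reflection term satisfies $|(U'(v_j)\varphi,V'(v_j))|\lesssim\cW(v_j)$, with $\cW$ as in Lemma~\ref{lem:reflection}. On the event $\{\sup_{[0,T]}\mu(u_j)\le K\}$, that lemma gives
\[
\int_0^T\cW(v_j)\,\dd\ell_j\le\delta_K(R_j)\int_0^TB(v_j)\,\dd\ell_j,\qquad\delta_K(R_j)\to0 .
\]
By Proposition~\ref{prop:bounds}, the last integral is bounded in $L^1(\Omega)$, and the complementary event has probability at most $C/K$. Letting $j\to\infty$ and then $K\to\infty$ proves \eqref{consistent}.

Since $\Theta+|m'|\lesssim1+m$, Corollary~\ref{cor:int} yields
\[
|\cT(u_j,\varphi)|+\sum_k|\cC_k(u_j,\varphi)|+\sum_k\sigma_k^\varphi(u_j)^2\lesssim(1+\cD(u_j))^{\frac1{1+\eps}} .
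\]
By H\"older's inequality, the increments of $I_j^\varphi$ and $\langle M_j^\varphi\rangle$ over $[t',t]$ are at most $C(1+\cY(u_j))|t-t'|^{\frac\eps{1+\eps}}$. The last assertion follows from Proposition~\ref{prop:bounds}, the BDG inequality, and Kolmogorov's criterion.
\end{proof}

\section{Convergence of the reflected scheme}\label{sec:conv}
We use the stochastic compactness method, as in \cite{FG,GG}. The limit in the flux is taken along the lines of \cite{BF,GG} in cases (A)--(C), and of \cite{DGG,DGGS} in case (D).

\subsection{Tightness and convergence of a subsequence}
Let $\cB$ be the real Fourier basis of $L^2(\T)$.

\begin{proposition}[almost sure convergence]\label{prop:skorokhod}
Along a subsequence, the random variables $\big(u_j,\cY(u_j),(M_j^\varphi)_{\varphi\in\cB},(\beta^k)_{k\in\N}\big)$ have copies $\big(\tilde u_j,\tilde\cY_j,(\tilde M_j^\varphi),(\tilde\beta_j^k)\big)$ on a common probability space that converge almost surely in
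\[
C([0,T];H^{-d}(\T))\times\R\times C([0,T])^{\cB}\times C([0,T])^{\N}
\]
to a limit $\big(\tilde u,\tilde\cY,(\tilde M^\varphi),(\tilde\beta^k)\big)$. Almost surely, $\tilde u_j$ takes values in $U(\cK_j)$ and $\tilde\cY_j=\cY(\tilde u_j)$. The copies satisfy \eqref{consistent} for $\varphi\in\cB$, and $\tilde\cY$ has moments of all orders.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:skorokhod}]
By Proposition~\ref{prop:time}, each Fourier coefficient of $u_j$ is tight in $C([0,T])$. All of them are bounded by $C\mu(u_j)$, so $\norm{(1-P_N)u_j}_{H^{-d}}\lesssim N^{-d/2}\mu(u_j)$ for all $N$. Together with the bound on the mass, this shows that $u_j$ is tight in $C([0,T];H^{-d})$. The other components are tight by Propositions~\ref{prop:bounds} and~\ref{prop:time}. The product space is Polish, so Skorokhod's representation theorem applies.

The set $U(\cK_j)$ is compact in $C^\infty(\T)$. It is therefore closed in $H^{-d}$, and the two topologies agree on it. Hence $\cY$ and $I_j^\varphi$ are continuous functions of a path in $U(\cK_j)$, and the stated properties transfer by equality of laws. The moments of $\tilde\cY$ are finite by Fatou's lemma.
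\end{proof}

\begin{proposition}[identification of limits]\label{prop:limits}
Almost surely, $\tilde u$ is a weak-$*$ continuous path of nonnegative measures and satisfies (a) and (b) of Definition~\ref{def:sol}, with the very weak version of (b) in case \textup{(D)}. For all $\varphi\in C^\infty(\T)$ and $t\in[0,T]$,
\begin{gather}
\int_0^t\cT(\tilde u_j,\varphi)\,\dd t'\to\int_0^t\cT(\tilde u,\varphi)\,\dd t',\label{limT}\\
\sum_k\int_0^T\Big(\big|\mathbf 1_{k\le j}\cC_k(\tilde u_j,\varphi)-\cC_k(\tilde u,\varphi)\big|+\big|\mathbf 1_{k\le j}\sigma_k^\varphi(\tilde u_j)-\sigma_k^\varphi(\tilde u)\big|^2\Big)\dd t\to0 .\label{limC}
\end{gather}
The quantity in parentheses in \eqref{est:entropy} is at most $C(1+\tilde\cY)$. In cases \textup{(A)--(C)}, the one in \eqref{est:energy} is at most $C(1+\tilde\cY)^2$, and $\tilde u$ has the continuity properties stated in Theorem~\ref{th:main}.
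\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
We fix a sample point at which Proposition~\ref{prop:skorokhod} holds and omit the tildes on $u_j$ and $u$. In particular $\cY(u_j)\to\tilde\cY<\infty$.

\proofstep{Lower-order terms}
The masses of $u_j(t)$ are bounded, so $u$ is a weak-$*$ continuous path of nonnegative measures. By Corollary~\ref{cor:int}, $u_j$ is bounded in $L^2(0,T;H^1)\cap L^{\bar\nu}(Q)$. Thus $u$ lies in this space, and interpolation with $H^{-d}$ gives $u_j\to u$ in $L^2(Q)$. As $\bar\nu>\nu$, Vitali's theorem shows that $\Theta(u_j)$ and $m'(u_j)$ converge in $L^1(Q)$ and that $q(u_j)$ converges in $L^2(Q)$, each to the corresponding function of $u$. Since $\Sigma_1<\infty$, this proves \eqref{limC}. By the chain rule,
\[
\norm{u_j^{(\kappa+2)/4}}_{W^{1,4}}^4+\norm{u_j^{(\kappa+2)/2}}_{H^2}^2\lesssim1+\cD(u_j),
\]
and weak lower semicontinuity gives the claim about \eqref{est:entropy}.

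\proofstep{The flux in cases (A)--(C)}
For $h\in C_c^\infty((0,\infty))$,
\[
\nabla\Delta h(u_j)=h'\nabla\Delta u_j+h''\big(\Delta u_j\nabla u_j+2\nabla^2u_j\nabla u_j\big)+h'''|\nabla u_j|^2\nabla u_j .
\]
The bounds on $D_E$ and $D_S$ show that this is bounded in $L^{4/3}(Q)$. By elliptic regularity, $h(u_j)\rightharpoonup h(u)$ in $L^{4/3}(0,T;W^{3,4/3})$. Hence $u$ has third derivatives on $\{u>0\}$.

Given $\chi\in C_c((0,\infty))$, take $h$ equal to the identity on a neighborhood of an interval containing the support of $\chi$. The factors $\chi(u_j)$ are bounded and converge in measure, so
\begin{equation}\label{chiconv}
\chi(u_j)\nabla\Delta u_j=\chi(u_j)\nabla\Delta h(u_j)\rightharpoonup\chi(u)\nabla\Delta u
\end{equation}
in $L^{4/3}(Q)$. The sequence is bounded in $L^2(Q)$, so it also converges weakly there. Let $0\le\chi_l\le1$ be increasing cutoffs in $C_c((0,\infty))$ with $\chi_l=1$ on $[\frac1l,l]$. Taking $\chi=\chi_l\sqrt{am}$ and letting $l\to\infty$ gives $\iint_{\{u>0\}}am|\nabla\Delta u|^2\le\tilde\cY$. By the Cauchy--Schwarz inequality,
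\[
\Big(\iint_Q(1-\chi_l(u_j))\,m(u_j)|\nabla\Delta u_j|\Big)^2\le\cY(u_j)\iint_Q(1-\chi_l(u_j))\frac{m(u_j)}{a(u_j)}\le C\big(l^{p-n}+l^{\nu-\bar\nu}\big),
\]
with $C$ independent of $j$ and $l$. The same bound holds for $u$ on $\{u>0\}$. Combining this with \eqref{chiconv} for $\chi=\chi_lm$ proves (b) and \eqref{limT}.

\proofstep{The energy in cases (A)--(C)}
For each $t$, $\norm{\Phi(u_j(t))}_{H^1}\lesssim1+\cY(u_j)$. If $v$ is a weak limit point in $H^1$, then $u_j(t)\to U(v)$ in $L^2$ along a subsequence, by Rellich's theorem and the linear growth of $U$. Hence $u(t)=U(v)$, and $\norm{\Phi(u(t))}_{H^1}\lesssim1+\tilde\cY$ for every $t$. The same argument, applied to $\Phi(u(t_i))$ with $t_i\to t$, shows that $\Phi(u)$ is weakly continuous in $H^1$ and that $u$ is continuous in $L^2$.

\proofstep{The flux in case (D)}
For $h\in C_c^\infty((0,\infty))$, the sequence $h(u_j)$ is bounded in $L^2(0,T;H^2)$ and converges in $L^2(Q)$, hence also in $L^2(0,T;H^1)$. Therefore $\nabla u_j\to\nabla u$ in measure on $\{u>0\}$. On $\{u=0\}$ we have $J(u_j)\to0$ in measure: in \eqref{split}, the first factor tends to zero in measure and the second is bounded in $L^{4/3}(Q)$. So the integrand of \eqref{vw} for $u_j$ converges in measure on $Q$ to that for $u$, extended by zero. It is bounded in $L^{1+\eps}(Q)$ by Corollary~\ref{cor:int}. Fatou's lemma gives the required integrability, and Vitali's theorem gives \eqref{limT}.
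\end{proof}

\subsection{Recovering the SPDE}\label{sec:recover}
The stochastic integral is identified through its covariations, as in \cite{H}.

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:measure}]
Let $\varphi\in\cB$. By \eqref{consistent}, \eqref{limT}, and \eqref{limC}, almost surely and for all $t$,
\[
(\tilde u(t),\varphi)=(u_0,\varphi)+\int_0^t\Big(\cT(\tilde u,\varphi)+\sum_k\cC_k(\tilde u,\varphi)\Big)\dd t'+\tilde M^\varphi(t).
\]
By equality of laws, for $k,l\le j$ the processes $\tilde\beta_j^k$, $\tilde\beta_j^k\tilde\beta_j^l-\delta_{kl}t$, $\tilde M_j^\varphi$,
\[
(\tilde M_j^\varphi)^2-\sum_{i\le j}\int_0^t\sigma_i^\varphi(\tilde u_j)^2\,\dd t',\qquad\text{and}\qquad\tilde M_j^\varphi\tilde\beta_j^k-\int_0^t\sigma_k^\varphi(\tilde u_j)\,\dd t'
\]
are martingales for the filtration generated by $(\tilde u_j,(\tilde M_j^\varphi)_\varphi,(\tilde\beta_j^k)_k)$. That is, their increments over $[t',t]$ are orthogonal to bounded continuous functions of these paths on $[0,t']$. The processes converge almost surely by Proposition~\ref{prop:skorokhod} and \eqref{limC}, and their moments are bounded by Proposition~\ref{prop:time} and its proof. The orthogonality relations therefore pass to the limit.

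The limiting processes are continuous, so they are martingales for the usual augmentation of the filtration generated by $(\tilde u,(\tilde M^\varphi)_\varphi,(\tilde\beta^k)_k)$. By L\'evy's theorem, the $\tilde\beta^k$ are independent Wiener processes for this filtration. The map $\sigma_k^\varphi$ is continuous on the nonnegative functions in $L^2$. Extended by zero, it is Borel on $H^{-d}$, so $\sigma_k^\varphi(\tilde u)$ is progressively measurable. We have shown that
\[
\langle\tilde M^\varphi\rangle_t=\sum_k\int_0^t\sigma_k^\varphi(\tilde u)^2\,\dd t',\qquad\langle\tilde M^\varphi,\tilde\beta^k\rangle_t=\int_0^t\sigma_k^\varphi(\tilde u)\,\dd t'.
\]
Thus $\tilde M^\varphi-\sum_k\int_0^\cdot\sigma_k^\varphi(\tilde u)\,\dd\tilde\beta^k$ has zero quadratic variation and vanishes. This is \eqref{weak} for $\varphi\in\cB$. It extends to $\varphi\in C^\infty(\T)$ by linearity and approximation in $C^3$.

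The path properties and the estimates \eqref{est:energy} and \eqref{est:entropy} follow from Proposition~\ref{prop:limits}, since $\tilde\cY$ has moments of all orders. Finally, let $m(s)=s^2$ in case (A). By \eqref{consistent} with $\varphi=1$ and the moment bounds, $\EE\sup_{[0,T]}\mu(u_j)^{2b}\to\mu(u_0)^{2b}$. So \eqref{homj} and Fatou's lemma give \eqref{est:hom} for $b\ge2$, and Jensen's inequality gives it for $1\le b<2$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}
Within the range $n\in[1,3]$ proposed in \cite{GG}, two cases are not covered here. For $n=1$ the It\^o correction involves $\log u$, and our estimates do not give its uniform integrability. For $n=3$ with dry regions, all the entropies used above are infinite at time zero.

\medskip

Two questions of regularity also remain. For $1<n<2$ we obtain only very weak solutions. Comparing the energy production with $D_S$ would need $p>2-n$, whereas Lemma~\ref{lem:det} needs $p$ small. For $2<n<3$ with dry regions, the exponent $p$ in \eqref{est:energy} may be arbitrarily small, but we do not know whether $\sup_t\norm{u(t)}_{H^1}$ is finite. We make no claim about uniqueness.

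\appendix

\section{Constraint, reflection, and projection errors}\label{app:scheme}
We use the notation of \S\ref{sec:scheme}. Throughout, $v\in\cP$ and $u=U(v)$.

\begin{lemma}[the constraint]\label{lem:constraint}
For $R>0$ there is $C_R$ such that $C_R^{-1}\le v\le C_R$ whenever $V(v)\le R$, and $B_S(v)\ge C_R^{-1}$ whenever $V(v)=R$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:constraint}]
The constraint bounds $\norm{\nabla v}_r$, $\int v$, and $\int v^{-r}$. Since $r>2d$, Morrey's inequality bounds $v$ in $C^{1/2}(\T)$. If $\delta:=\min v$ is small, then $v\le C_R\delta$ on a ball of radius $\delta^2$, so that $\int v^{-r}\ge c_R\delta^{2d-r}$. This bounds $\delta$ from below. On a compact interval in $(0,\infty)$ containing $y_1$ we have $\hat G''\ge c$ and $\hat G'(y)\Psi'(y)\ge c(y-y_1)^2\ge c'\Psi(y)$. Hence $B_S(v)\ge c_RV(v)$.
\end{proof}

We note that H\"older's inequality and \eqref{BE} give
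\begin{equation}\label{rlap}
\norm{\dv(|\nabla v|^{r-2}\nabla v)}_{\frac r{r-1}}\lesssim\norm{\nabla v}_r^{\frac r2-1}B_E(v)^{\frac12}.
\end{equation}

\begin{lemma}[the reflection is of lower order]\label{lem:reflection}
Let
\[
\cW(v):=\int\big(|U''(v)||\nabla v|^r+U'(v)|\nabla v|^{r-1}+U'(v)|\Psi'(v)|\big).
\]
For every $K>0$ there are numbers $\delta_K(R)$, with $\delta_K(R)\to0$ as $R\to\infty$, such that $\cW(v)\le\delta_K(R)B(v)$ whenever $V(v)=R$ and $\mu(u)\le K$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reflection}]
Assume $\mu(u)\le K$. Constants may depend on $K$, but not on $R$.

\proofstep{Step 1}
We claim that, for some $\vartheta\in[0,1)$,
\begin{equation}\label{coerc}
\norm{\nabla v}_r^{r-\vartheta}\lesssim1+B(v).
\end{equation}
In cases (A)--(C), let $\bar v$ be the mean of $v$. Poincar\'e's inequality and \eqref{rlap} give
\[
\norm{\nabla v}_r^r=-\big(v-\bar v,\dv(|\nabla v|^{r-2}\nabla v)\big)\lesssim\norm{\nabla v}_r^{r/2}B_E^{1/2},
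\]
so $\vartheta=0$ works. In case (D) we have $v=u$ and $G''(u)\gtrsim u^{\kappa-n}$, whence $\norm{\nabla v}_r^r\lesssim\norm v_\infty^{n-\kappa}B_S$. The Gagliardo--Nirenberg inequality gives $\norm v_\infty^{1+1/d-1/r}\lesssim1+\norm{\nabla v}_r$. So \eqref{coerc} holds with $\vartheta=(n-\kappa)/(1+\frac1d-\frac1r)$, which is less than one by the choice of $r$.

\proofstep{Step 2}
We show that $\cW\le C\delta B+C_\delta$ for every $\delta>0$. By \eqref{Gprop} there is $y_\delta\in(0,y_1)$ with $|G'(U)|\ge1/\delta$ on $(0,y_\delta]$. On this interval $|U''|\le\delta\hat G''$ by \eqref{Ghat}, and $U'|\Psi'|\le\delta\hat G'\Psi'$. On $[y_\delta,\infty)$ the functions $U'$, $U''$, and $\Psi'$ are bounded. Moreover, $\int|\nabla v|^{r-1}\le\delta B+C_\delta$ by \eqref{coerc}. If $p=0$, then $U'=1$ and the claim follows.

If $p>0$, it remains to bound the integrals of $C_\delta|\nabla v|^r$ and $U'(v)|\nabla v|^{r-1}$ over $\{v\le y_1\}$. There $v\le1$, and $U'(v)\le U(v)/v\le1/v$ by concavity. With $w:=v^{-2}|\nabla v|^{r+2}$, and since $r\ge4$, we get
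\[
|\nabla v|^r\le w^{\frac r{r+2}},\qquad U'(v)|\nabla v|^{r-1}\le w^{\frac{r-1}{r+2}} .
\]
Both exponents are less than one, and $\int w\lesssim B_E\le B$ by \eqref{BE}. Young's inequality finishes this step.

\proofstep{Step 3}
For $y\le y_1/2$ we have $\hat G'(y)\Psi'(y)\gtrsim y^{-r}$, and also $\int v\le\mu(u)\le K$. Hence $\int\Psi(v)\lesssim1+B$, and \eqref{coerc} gives $R=V(v)\lesssim(1+B)^2$. So $B\to\infty$ uniformly as $R\to\infty$. Since $B\ge C_R^{-1}$ for each $R$ by Lemma~\ref{lem:constraint}, the lemma follows from Step~2.
\end{proof}

\begin{lemma}[projection errors]\label{lem:proj}
Let $j\in\N$, $R,\eta>0$, and $\Gamma\in C^\infty((0,\infty))$. For smooth $\varphi$ put $\zeta:=\Gamma'(v)\varphi$, $P_N^\perp:=1-P_N$, and
\begin{gather*}
\eps^{\rm dr}:=-\big(P_N^\perp\zeta,\hat A_j(v)\big)+\frac12\sum_{k\le j}\int\Gamma''(v)\varphi\,\big((P_N\hat Z_k)^2-\hat Z_k^2\big),\\
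\eps_k:=-\big(P_N^\perp\zeta,\hat Z_k(v)\big),\qquad\eps^{\rm bd}:=-\big(P_N^\perp\zeta,V'(v)\big).
\end{gather*}
There is $N_0$ such that, whenever $N\ge N_0$, $V(v)\le R$, and $\norm\varphi_{C^2}\le1$,
\[
|\eps^{\rm dr}|\le\eta\,(1+D_E(u)),\qquad\sum_{k\le j}\eps_k^2\le\eta^2,\qquad|\eps^{\rm bd}|\le\eta\,(1+B_E(v)).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Constants may depend on $j$, $R$, and $\Gamma$, but not on $N$, $v$, or $\varphi$. By Lemma~\ref{lem:constraint}, $u$ takes values in a fixed compact subset of $(0,\infty)$. Hence $\norm{\nabla u}_r\lesssim1$ and $\norm{\nabla^2u}_2\lesssim\norm{\nabla\Delta u}_2\lesssim D_E^{1/2}$. Since $r\ge4$, the chain rule gives
\[
\norm\zeta_{W^{1,r}}+\norm{Z_k}_4+\norm{\hat Z_k}_2\lesssim1,\qquad\norm\zeta_{H^2}+\norm{\hat Z_k}_{H^1}\lesssim1+D_E^{1/2}.
\]
For $w\in H^1(\T)$,
\[
\big(w,\hat A_j(v)\big)=\int\nabla\big(\Phi'(u)w\big)\cdot\Big(m\nabla\Delta u-\frac12\sum_{k\le j}q'\psi_kZ_k\Big)+\frac12\sum_{k\le j}\int w\,\Phi''(u)Z_k^2 .
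\]
Since $r>d$, we have $H^1\subset L^{2r/(r-2)}$, and so $\norm{\Phi'(u)w}_{H^1}\lesssim\norm w_{H^1}$. It follows that $\norm{\hat A_j(v)}_{H^{-1}}\lesssim1+D_E^{1/2}$. Using $\norm{P_N^\perp w}_{H^i}\lesssim N^{-1}\norm w_{H^{i+1}}$ for $i=0,1$, we obtain
\[
|\eps^{\rm dr}|\lesssim N^{-1}(1+D_E),\qquad|\eps_k|\lesssim N^{-1}.
\]
Finally, $\norm{V'(v)}_{r/(r-1)}\lesssim1+B_E$ by \eqref{rlap}. By M.~Riesz's theorem, the operators $P_N$ are uniformly bounded on $L^r(\T)$ and converge strongly to the identity. The convergence is therefore uniform on bounded subsets of $W^{1,r}$, which are precompact in $L^r$. So $\norm{P_N^\perp\zeta}_r\to0$ uniformly in $v$ and $\varphi$, and the bound on $\eps^{\rm bd}$ follows.
\end{proof}

\section{A Bernis-type inequality with concave weights}\label{app:bernis}
For power weights, the case $\tau=2$ of the next lemma underlies the $\alpha$-entropy estimates of \cite{BBD,BP,DGG}, and the case $\tau=4$ underlies the inequalities of Bernis \cite{B} and Gr\"un \cite{G}. Related inequalities with other powers of the gradient appear in \cite{LN}. We include a proof of the form we need.

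\begin{lemma}\label{lem:bernis}
Let $\tau\ge2$. Let $f\in C^2((0,\infty))$ be positive and concave, with $sf'(s)\le\gamma f(s)$ for some $\gamma\in[0,1)$. Then, for all $u\in\cP$,
\[
\int f(u)\big(|\nabla u|^{\tau-2}|\nabla^2u|^2+u^{-2}|\nabla u|^{\tau+2}\big)\le-\frac{C(d,\tau)}{(1-\gamma)^2}\int f(u)|\nabla u|^{\tau-2}\nabla u\cdot\nabla\Delta u .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:bernis}]
Put $w:=|\nabla u|$, $e:=\nabla u/w$ (with $e:=0$ where $w=0$), $H:=\nabla^2u$, and $h:=e\cdot He$. The vector field $w^{\tau-2}\nabla u$ is $C^1$. Let $I:=-\int fw^{\tau-2}\nabla u\cdot\nabla\Delta u$. We integrate by parts in two ways, reading $\nabla\Delta u$ first as the gradient of $\Delta u$ and then as the divergence of $H$:
\begin{align*}
I&=\int fw^{\tau-2}\big((\Delta u)^2+(\tau-2)h\Delta u\big)+\int f'w^\tau\Delta u,\\
I&=\int fw^{\tau-2}\big(|H|^2+(\tau-2)|He|^2\big)+\int f'w^\tau h .
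\end{align*}
For any $g\in C^1((0,\infty))$, the identity $\int\dv(g(u)w^\tau\nabla u)=0$ reads
\begin{equation}\label{divid}
\int g(u)w^\tau(\Delta u+\tau h)=-\int g'(u)w^{\tau+2}.
\end{equation}
Add the first formula for $I$ to $\tau$ times the second, and use \eqref{divid} with $g=f'$. Since
\[
(\Delta u)^2+(\tau-2)h\Delta u\ge-\tfrac14(\tau-2)^2h^2\ge-\tau(\tau-2)|He|^2
\]
and $f''\le0$, we obtain $(\tau+1)I\ge\tau\int fw^{\tau-2}|H|^2$. Next, \eqref{divid} with $g(s)=f(s)/s$ gives
\begin{align*}
(1-\gamma)\int fu^{-2}w^{\tau+2}&\le\int fu^{-1}w^\tau(\Delta u+\tau h)\\
&\le(\sqrt d+\tau)\Big(\int fu^{-2}w^{\tau+2}\Big)^{\frac12}\Big(\int fw^{\tau-2}|H|^2\Big)^{\frac12}.
\end{align*}
These two bounds imply the lemma.
\end{proof}

\end{document}
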